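# Bounds on Supersymmetric Electroweak Parity Nonconservation in Top Quark Pair Production at Hadron Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive analytic bounds on the top quark helicity asymmetry generated by squark–neutralino and squark–chargino loops in the Minimal Supersymmetric Standard Model (MSSM), allowing arbitrary mixings and CP phases. For $q\bar q\to t\bar t$ we obtain a bound valid for all masses and energies. For $gg\to t\bar t$ we reduce the asymmetry to two Feynman parameter integrals. If the squarks are heavier than $2m_t$, we prove that below their pair threshold each loop function is positive and decreases with the masses, in both channels. This gives the exact range of the asymmetry at order $\alpha m_t^2/m_W^2$, for any parton distributions. With squarks above 1 TeV, $M_{t\bar t}\le1$ TeV and moderate $\tan\beta$, the asymmetry cannot exceed $8.4\times10^{-4}$ in quark annihilation or $3.4\times10^{-5}$ in gluon fusion.

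## 1 Introduction

The top quark decays with its spin intact, and QCD produces its two helicities at equal rates. The asymmetry

$$\mathcal A=\frac{\sigma(t_R\bar t_L)-\sigma(t_L\bar t_R)}{\sigma(t\bar t)}\tag{1}$$

is therefore a probe of chiral interactions [1,2]. When CP is conserved, it equals the longitudinal polarization of the top quark.

Li, Oakes, Yang and Yuan [3] calculated the supersymmetric electroweak (SUSY EW) contribution of order $\alpha m_t^2/m_W^2$ to $q\bar q\to t\bar t$. By sampling two classes of models they found $\mathcal A$ near one percent. Kao and Wackeroth [4] added the gaugino couplings and gluon fusion, and found total MSSM asymmetries up to 1.2% at the Tevatron and 1.4% at the LHC. Later work treated gluino loops [5], the one-loop MSSM corrections at ten benchmark points [6], and dimension-six operators [7]. Most recently, Ref. [8] studied the loop of a coloured scalar and a singlet fermion, analytically for the $q\bar q$ vertex and by simulation for gluon fusion.

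These studies evaluate the loops at chosen parameter values. That does not determine how large $\mathcal A$ can be over the whole parameter space, and we know of no proved bound in either channel. Here we give two. Theorem 1 covers the $q\bar q$ process of Ref. [3] with no assumption on the spectrum. Theorem 2 covers both channels below the squark pair threshold and is optimal at the order considered in Ref. [3].

We study the first-order contribution of the graphs with a squark and a neutralino or chargino, keeping both Yukawa and gauge couplings. Standard Model, Higgs boson and gluino graphs add linearly and are not included. Cross sections are integrated over the scattering angle.

## 2 SUSY electroweak corrections

In terms of squark mass eigenstates $\phi_i$ and neutralinos or charginos $\chi_j$, the interaction is

$$\mathcal L=\sum_{ij}\phi_i^\dagger\,\bar\chi_j\,(g^L_{ij}P_L+g^R_{ij}P_R)\,t+{\rm h.c.}$$

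The matrices $g^{L,R}$ are unitary rotations of the higgsino and gaugino couplings [9]. Their norms are thus independent of all mixing angles and phases:

$$S_R\equiv\sum|g^R_{ij}|^2=2y_t^2+\tfrac89g'^2,\qquad S_L\equiv\sum|g^L_{ij}|^2=y_t^2+y_b^2+\tfrac32g^2+\tfrac1{18}g'^2.\tag{2}$$

Here $y_t=\sqrt2\,m_t/v_2$, and the Yukawa couplings of the first two generations are neglected.

Write $m=m_t$, and integrate out one pair with masses $M$ and $m_\chi$ in a gluon background. This adds scalar, pseudoscalar, vector and axial terms to the top quark Dirac operator $\not P-m$, where $P$ is the covariant momentum. The numerator of (1) is odd under charge conjugation, and of these four terms only the axial one is odd. Even with CP phases, we therefore need only

$$\frac{\kappa}{32\pi^2}\not V\gamma_5,\qquad\kappa=|g^R|^2-|g^L|^2,\qquad V_\mu=\int\frac{d^d\ell}{i\pi^2}\frac{\ell_\mu}{(\ell^2-m_\chi^2)[(P-\ell)^2-M^2]}.\tag{3}$$

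Loops on the light quark line give terms odd in $\cos\theta$ (Eq. (6) of Ref. [4]), which integrate to zero.

Let $z$ be the Feynman parameter of the $\chi$ line, and set

$$w=1-z,\qquad D=wM^2+zm_\chi^2-wzm^2.$$

The on-shell counterterm subtracts $P_\mu\int_0^1w\,dw\,(C_{UV}-\ln D)$ from $V_\mu$, where $C_{UV}$ is the ultraviolet pole.

We work in the parton centre-of-mass frame, with incoming momenta $k_{1,2}$ along $\pm\hat{\bf z}$ and outgoing momenta $p_{1,2}$. The top quark has velocity $\beta=\sqrt{1-4m^2/s}$ along $(\sin\theta,0,c)$, with $c=\cos\theta$. Let $h=+1$ for $t_R\bar t_L$ and $h=-1$ for $t_L\bar t_R$. For these states

$$\bar uv=\bar u\gamma_5v=0,\qquad\bar u\vec\gamma\gamma_5v=h\beta\,\bar u\vec\gamma v,\qquad\bar u\vec\gamma v\propto(c,-ih,-\sin\theta).\tag{4}$$

**Quark annihilation.** By (4), only the $\gamma^\mu\gamma_5$ part of the vertex contributes. The ratio of the loop amplitude to the Born amplitude is $h\beta\kappa H/32\pi^2$, where

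$$H=\int_0^1w\,dw\;b(\tau_w),\qquad\tau_w=\frac{w^2s}{4D},\qquad b(\tau)=-\int_0^1dx\,\ln[1-4\tau x(1-x)].\tag{5}$$

This is the known form factor. The combination $c_{24}+\frac12B_1$ of Ref. [3] equals $H/2$. For $m=0$ and $m_\chi=M$ we get $2H=s/12M^2+s^2/180M^4+\dots$, as in Ref. [8].

**Gluon fusion.** The Born amplitudes for gluons of equal helicity to produce $t_R\bar t_L$ or $t_L\bar t_R$ vanish (Eq. (39) of Ref. [10]). Only opposite gluon helicities can therefore interfere. Both gluons then have the polarization vector $\epsilon=(0,1,i\lambda,0)/\sqrt2$, with $\lambda=\pm1$. Since $\epsilon^2=\epsilon\cdot k_{1,2}=0$, all graphs with a three-gluon or seagull vertex vanish.

Consider the colour ordering with gluon 1 next to the top quark, and define

$$q=p_1-k_1,\quad y=\beta c,\quad T=m^2-q^2=\tfrac s2(1-y),\quad K=\tfrac12(k_2-k_1),\quad e=\epsilon\cdot p_1.$$

Apart from the coupling and colour factor, the Born amplitude is $2e\,\bar u\not\epsilon v/T$.

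Let $x_i$ be the squark Feynman parameters, with sum $w$ and with $x_2$ assigned to the line of momentum $q-\ell$. Set $\Delta_0=D+zx_2T$ and $\Delta=\Delta_0-x_1x_3s-i0$. The renormalized terms of (3) with zero, one and two gluons are

$$\begin{aligned}
V^{(0)}_\mu&=-q_\mu\int w\,dw\,\ln(1+zwT/D),\\
V^{(1)}_\mu&=\int dx_1dx_2\left[\frac{2zeR_\mu}{\Delta_0}-\epsilon_\mu\ln\frac{\Delta_0}D\right],\\
V^{(2)}_\mu&=\int d^3x\left[\frac{4z^2e^2R_\mu}{\Delta^2}+\frac{4ze\,\epsilon_\mu}\Delta\right].
\end{aligned}$$

The vector $R$ is $x_1p_1+x_2q$ or $x_2q-x_1p_2$ for the two vertices, and $x_1p_1+x_2q-x_3p_2$ for the box.

We attach the top quark propagators and use

$$\not\epsilon(\not q\pm m)\not\epsilon=2e\not\epsilon,\qquad\bar u(\not q-m)=-\bar u\not k_1,\qquad(\not q+m)\gamma_5v=\not k_2\gamma_5v.$$

Each graph then takes the form $(\kappa/32\pi^2)\,2e\,\bar u\,\Gamma\gamma_5v$, with

$$\begin{aligned}
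\Gamma_{\rm self}&=\frac{\not\epsilon}T\int w\,dw\,\ln(1+zwT/D),\\
\Gamma_{\rm vertices}&=\frac2T\int dx_1dx_2\left\{\frac z{\Delta_0}\big[(x_1-x_2)m\not K-x_2T\big]-\ln\frac{\Delta_0}D\right\}\not\epsilon,\\
\Gamma_{\rm box}&=2\int d^3x\left[\frac{z\not\epsilon}\Delta+\frac{ez^2x_2\not K}{\Delta^2}\right].
\end{aligned}$$

Define the two integrals

$$F=\int d^3x\,\frac{z^2x_2}{\Delta^2},\qquad G=2\int d^3x\;z\left(\frac1\Delta-\frac1{\Delta_0}\right).\tag{6}$$

Let $F_0$ be $F$ with $\Delta$ replaced by $\Delta_0$, and let $\delta F=F-F_0$. Integration by parts at fixed $w$ gives

$$\int_0^wdx_2\left[\frac{zx_2T}{\Delta_0}+\ln\frac{\Delta_0}D\right]=w\ln\Big(1+\frac{zwT}D\Big)=\int_0^wdx_2\,\frac{zwT}{\Delta_0},$$

$$\int dx_1dx_2\,\frac{z(x_1-x_2)}{\Delta_0}=TF_0.$$

The sum of all graphs is therefore

$$\Gamma=(TF_0+G)\not\epsilon+2mF_0\not K\not\epsilon+2eF\not K.\tag{7}$$

The terms of order $1/M^2$ have cancelled. This checks the calculation, because the gluon equation of motion turns the corresponding dimension-six operator into a four-quark operator [11].

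From (4) and the identity $\not K\not\epsilon\gamma_5=-\frac\lambda2(\not p_1+\not p_2)\not\epsilon$ we find, with $\zeta=\lambda h$,

$$\bar u\not K\not\epsilon\gamma_5v=-\lambda m\,\bar u\not\epsilon v,\qquad2e\,\bar u\not Kv=-\tfrac s2\beta(\zeta-c)\,\bar u\not\epsilon v.$$

The ratio of the loop amplitude to the Born amplitude becomes

$$\rho_T=\frac{\kappa hT}{32\pi^2}\left[\tfrac s2(\beta-\zeta)F_0+\beta G-\tfrac s2\beta^2(\zeta-c)\,\delta F\right].\tag{8}$$

The ratio $\rho_U$ for the other colour ordering follows from $c\to-c$, $\zeta\to-\zeta$.

## 3 Asymmetry and parity nonconservation

For each initial state $I=q\bar q,\,gg$ we write

$$\mathcal A_I(s)=\frac1{16\pi^2}\sum_{ij}\left(|g^R_{ij}|^2-|g^L_{ij}|^2\right)a_I(s;M_i,m_{\chi_j}).\tag{9}$$

Opposite top helicities make up a fraction $2/(3-\beta^2)$ of the $q\bar q$ Born rate, so

$$a_{q\bar q}=\frac{2\beta}{3-\beta^2}\,{\rm Re}\,H.\tag{10}$$

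For gluon fusion, the Born rate for given $(\lambda,h)$ is proportional to $(7+9y^2)(1-y^2)^{-2}\beta^2(1-c^2)(1+\zeta c)^2$ [10]. In the same normalization the total rate is $4Z$, where

$$Z=\frac2\beta\left[(33-18\beta^2+\beta^4)\ln\frac{1+\beta}{1-\beta}-59\beta+31\beta^3\right]\ge14+34\beta^2.\tag{11}$$

The inequality holds because the coefficient of $\beta^{2n}$ for $n\ge2$ is $4[\frac{33}{2n+1}-\frac{18}{2n-1}+\frac1{2n-3}]>0$.

With the colour factors $16/3$ and $-2/3$, the relative correction to the rate is

$${\rm Re}\,\frac{(1+y)(7+9y)\rho_T+(1-y)(7-9y)\rho_U}{7+9y^2}.$$

The two orderings contribute equally after integration over $c$. Summing over helicities gives

$$a_{gg}=\frac{s\beta^2}{2Z}\,{\rm Re}\int_{-1}^1dc\;\omega\left[\tfrac s2\,QF_0+\beta(7+9y)(1+c^2)\,\Theta\right],\tag{12}$$

where

$$\omega=\frac{1-c^2}{1-y^2},\qquad Q=(7+9y)[\beta(1+c^2)-2c],$$

$$\Theta=G-kT\delta F,\qquad k=\frac{y(1-c^2)}{(1+c^2)(1-y)}.$$

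Equations (10) and (12) hold at all energies. We now bound them.

**Theorem 1.** *For arbitrary masses, mixings and phases, and all $s>4m^2$,*

$$-(S_L+NS_R)\le\frac{8\pi^2(3-\beta^2)}\beta\,\mathcal A_{q\bar q}\le S_R+NS_L,\qquad N=1.7+\tfrac12\ln\Big(1+\frac s{6m^2}\Big).\tag{13}$$

*If every squark in the loops has $M\ge\max(m,\sqrt s/3.6)$, one may take $N=0$.*

*Proof.* By (2), (9) and (10), it suffices to show that $-N\le{\rm Re}\,H\le1$. The function $b$ behaves as follows.

- On $[0,1]$ it is convex and increases from 0 to 2.
- For $\tau>1$, ${\rm Re}\,b=2-\upsilon\ln\frac{1+\upsilon}{1-\upsilon}$ with $\upsilon=\sqrt{1-1/\tau}$. This decreases with $\tau$ and is at least $2-\ln4\tau$.
- For $\tau<0$ it is negative, and Jensen's inequality gives $b\ge-\ln(1+2|\tau|/3)$.

Hence $-\ln(1+2|\tau|/3)\le{\rm Re}\,b\le2$ for all real $\tau$. In particular ${\rm Re}\,H\le1$.

For the lower bound, factorize $D=m^2(w-w_1)(w-w_2)$ and put $\nu=s/6m^2$. Apply $(1+AB)^2\le(1+A^2)(1+B^2)$ to the two factors. Moving each root to the nearest point of $[0,1]$ can only decrease $|w-w_i|$, so

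$$-{\rm Re}\,H\le\max_{0\le w_0\le1}\left\{\int_0^1w\ln\left[(w-w_0)^2+\nu w^2\right]dw+\psi(w_0)\right\},$$

$$\psi=-2\int_0^1w\ln|w-w_0|\,dw=\tfrac12+w_0-w_0^2\ln w_0-(1-w_0^2)\ln(1-w_0).$$

By Jensen's inequality, the first term is at most

$$\tfrac12\ln\left(\tfrac12-\tfrac43w_0+w_0^2+\tfrac\nu2\right)\le\tfrac12\ln\frac{1+\nu}2.$$

The function $\psi$ is largest at the unique root of $w_0\ln\frac{w_0}{1-w_0}=1$, which lies below 0.783. There $\psi=\frac12-\ln(1-w_0)<2.03$. Since $2.03-\frac12\ln2<1.7$, Eq. (13) follows.

Under the additional hypothesis, $D\ge w^2M^2$ and so $0\le\tau_w\le3.24$. On this interval ${\rm Re}\,b\ge0$, because ${\rm Re}\,b(3.24)\simeq0.016$. ∎

The next result is sharper and includes gluon fusion.

**Theorem 2.** *Let $M_0\ge2m$ and $4m^2<s\le4M_0^2$. For $M\ge M_0$, both $a_{q\bar q}$ and $a_{gg}$ are positive and decrease with $M$ and with $m_\chi$. If the squarks in the loops have masses at least $M_0$, and the neutralinos and charginos at least $m_0\ge0$, then*

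$$-\frac{S_L}{16\pi^2}\,a_I(s;M_0,m_0)\le\mathcal A_I(s)\le\frac{S_R}{16\pi^2}\,a_I(s;M_0,m_0).\tag{14}$$

*With $g=g'=0$ in (2), each end is approached by a sequence of MSSM spectra, simultaneously for both channels and all such $s$.*

The difficulty is that $Q$ changes sign with the scattering angle. We deal with this first.

**Lemma.** *Let $\eta=\sqrt{1-\beta^2}$, $0\le\alpha\le8/3$ and $\alpha\eta^2\le2/3$. Set $\varphi(u)=\int_0^1d\xi\,\xi(1-\xi)(1+\alpha u\xi)^{-3}$. Then*

$$J=\int_{-1}^1dc\;\omega\,Q\,\varphi(1-y)\ge0.$$

*Proof.* Put $u=1-y$ and $X=\frac12(u+\eta^2/u)$. Then

$$Q=\frac{(16-9u)(u^2-\eta^2)}\beta,\qquad\omega=\frac{2(1-X)}{\beta^2(2-u)}.$$

Pairing the two points $u_\pm=X\pm\sqrt{X^2-\eta^2}$ gives

$$J=\frac4{\beta^4}\int_\eta^1dX\,(1-X)\,[L(u_+)-L(u_-)],\qquad L=\frac{16-9u}{2-u}\,W,\qquad W=u^2\varphi.\tag{15}$$

The mean of $\xi$ in the integral defining $\varphi$ is at most $\frac12$. Concavity of $\alpha u\xi/(1+\alpha u\xi)$ in $\xi$ then gives $-d\ln\varphi/d\ln u\le3\alpha u/(2+\alpha u)$. Thus

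$$\frac{W(u_2)}{W(u_1)}\ge\left(\frac{u_2}{u_1}\right)^2\left(\frac{2+\alpha u_1}{2+\alpha u_2}\right)^3\qquad(u_1\le u_2).\tag{16}$$

Since $\alpha\le8/3$, the function $W$ is nondecreasing for $u\le3/2$. For $u\le1$,

$$\frac{d\ln L}{d\ln u}\ge2-\frac{3\alpha u}{2+\alpha u}-\frac{2u}{(2-u)(16-9u)}\ge2-\frac{12}7-\frac27=0.$$

So pairs with $u_+\le1$ contribute nonnegatively to (15). For the remaining pairs we distinguish two cases.

*Case $\beta^2\le1/2$.* Here $\alpha\le4/3$, so $\alpha/(2+\alpha)\le2/5$. Write $u_+=1+t$, with $0<t\le1/\sqrt2$. Then $u_-\le1-t$, and hence $L(u_-)\le L(1-t)$. By (16),

$$\tfrac12\ln\frac{L(1+t)}{L(1-t)}\ge3\,{\rm artanh}\,t-3\,{\rm artanh}\,\tfrac{2t}5-{\rm artanh}\,\tfrac{9t}7\ge\tfrac95\,{\rm artanh}\,t-{\rm artanh}\,\tfrac{9t}7.$$

The ratio ${\rm artanh}(9t/7)/{\rm artanh}\,t$ increases with $t$, because the ratio of the derivatives does. At $t=1/\sqrt2$ it is about $1.73$, which is below $9/5$. Every pair is therefore nonnegative.

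*Case $\beta^2>1/2$.* First, the region $u>3/2$ contributes nonnegatively to $J$. For $\beta\le7/9$ this is immediate, since $Q\ge0$ there. Otherwise $\eta^2<32/81$. The weight $\omega\varphi$, extended by zero to $u=2$, is nonincreasing in this region, and $Q$ changes sign once, at $u=16/9$. The contribution is thus at least a nonnegative multiple of

$$\int_{3/2}^2(16-9u)(u^2-\eta^2)\,du=\frac{11}{192}-\frac{\eta^2}8>0.$$

Next, let $X_0$ and $X_1$ correspond to $u_+=1$ and $u_+=3/2$, and set

$$\delta=\frac{1-X_1}{1-X_0}=\frac{4\beta^2-1}{6\beta^2}.$$

We have $L(u_+)\ge5W(1)$ on $[X_0,X_1]$ and $L(u_-)\le8W(\eta^2)$ on $[X_0,1]$. It is therefore enough to show that

$$5(1-\delta^2)\,\frac{W(1)}{W(\eta^2)}\ge8.$$

The right side of (16) decreases with $\alpha$, so we may insert either upper limit on $\alpha$.

- For $\frac14\le\eta^2<\frac12$, take $\alpha=2/(3\eta^2)$. Then $W(1)/W(\eta^2)\ge64\eta^2/(1+3\eta^2)^3\ge2.048$ and $\delta\le4/9$. The left side exceeds 8.2.
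- For $\eta^2\le\frac14$, take $\alpha=8/3$. Then $W(1)/W(\eta^2)\ge\eta^{-4}[(3+4\eta^2)/7]^3>2.98$ and $\delta\le1/2$. The left side exceeds 11. ∎

*Proof of Theorem 2.* The superpartner masses enter only through $D$, which increases with both. Moreover

$$D\ge w(M_0^2-zm^2)>w^2M_0^2\qquad(0<w<1),$$

so $0<\tau_w<1$. The integrands of (10) and (12) at fixed $w$ vanish as $D\to\infty$. It therefore suffices to show that they decrease with $D$. For $a_{q\bar q}$ this holds because $b$ increases on $[0,1]$.

For $a_{gg}$, let a subscript $w$ denote the integrand at fixed $w$, and a prime the operation $-\partial/\partial D$. In the first term of (12),

$$F'_{0,w}=\frac{2z^2w^3}{D^3}\,\varphi(1-y),\qquad\alpha=\frac{zws}{2D}\le\frac s{2(M_0^2-m^2)}.$$

The hypotheses give $\alpha\le8/3$ and $\alpha\eta^2\le2m^2/(M_0^2-m^2)\le2/3$. By the Lemma, this term is nonincreasing in $D$.

For the second term, put $r=w-x_2$ and $c_n=\int_0^1[x(1-x)]^ndx$. The expansions of (6) in $s$ converge because $\tau_w<1$. They are

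$$G_w=2z\sum_{n\ge1}c_ns^n\int_0^w\frac{r^{2n+1}dx_2}{\Delta_0^{n+1}},\tag{17}$$

$$\begin{aligned}
T\delta F_w&=z^2T\sum_{n\ge1}(n+1)c_ns^n\int_0^w\frac{x_2r^{2n+1}dx_2}{\Delta_0^{n+2}}\\
&=\frac{G_w}2-z\sum_{n\ge1}(2n+1)c_ns^n\int_0^w\frac{x_2r^{2n}dx_2}{\Delta_0^{n+1}},
\end{aligned}$$

where the last step is an integration by parts. Thus $0\le T\delta F_w\le G_w/2$, and the same holds with primes.

We also have $0\le k\le1$ for $c\ge0$ and $-\frac14\le k\le0$ for $c\le0$. Hence, with or without primes,

$$\tfrac12G_w\le\Theta_w\le G_w\quad(c\ge0),\qquad G_w\le\Theta_w\le\tfrac98G_w\quad(c\le0).\tag{18}$$

Now pair $c>0$ with $-c$ in (12). The combination $(7+9y)\Theta_w'(c)+(7-9y)\Theta_w'(-c)$ is clearly positive for $y\le7/9$. For $y>7/9$ it is at least $7G_w'(c)-\frac94G_w'(-c)$. This is positive because $G_w'$ decreases with $T$. Monotonicity and positivity are proved, and (14) follows from (2) and (9).

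To approach the ends of (14), decouple the gauginos and give the higgsinos mass $m_0$. For the lower end, put $\tilde t_R$ and $\tilde b_R$ at $M_0$ and decouple the other squarks. For the upper end, put $\tilde t_L$ and $\tilde b_L$ at $M_0$ instead. Their electroweak mass splitting can be cancelled by a left–right mass term of order $m\,m_{\tilde t_R}$, whose mixing angle vanishes as $m_{\tilde t_R}\to\infty$. ∎

The hadronic asymmetry is an average of the $\mathcal A_I(s)$ with positive weights that do not depend on the SUSY parameters. The extremal spectra are the same for every $I$ and $s$. The average of (14) over any $M_{t\bar t}$ window below $2M_0$ is therefore again optimal for $g=g'=0$, whatever the collider and parton distributions.

## 4 Numerical results and conclusions

We first replace the integrals in (14) by elementary bounds valid for every $m_0$. Put $\tau_0=s/4M_0^2$ and $\bar M^2=M_0^2-m^2$, so that $D\ge w\bar M^2$ and $\tau_w\le\tau_0$. Convexity gives $b(\tau_w)\le b(\tau_0)\tau_w/\tau_0$, and hence

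$$a_{q\bar q}\le\frac{2\beta}{3-\beta^2}\,\frac{M_0^2}{3\bar M^2}\,b(\tau_0),\qquad b(\tau_0)=2-2\sqrt{\tau_0^{-1}-1}\,\arcsin\sqrt{\tau_0}.\tag{19}$$

For gluon fusion, replace $\Delta_0$ by $D$ in $F_0$ and in (17), and use

$$\sum_{n\ge1}\frac{c_n(4\tau)^n}{n+1}=\frac{\arcsin^2\sqrt\tau}\tau-1\equiv\frac\tau3E(\tau).$$

The function $E$ increases from $E(0)=1$ to $E(1)\simeq4.40$. This gives

$$F_0\le\frac1{72\bar M^4},\qquad G\le\frac{s\,E(\tau_0)}{144\bar M^4}.$$

In the first term of (12), drop the negative contribution from $u>16/9$. In the rest, $Q$ has the sign of $u-\eta$ and $F_0$ decreases with $u$. Replacing $F_0$ by its value at $u=\eta$ therefore increases the integral. The remaining angular integral obeys

$$\int_{u<16/9}\omega Q\,dc\le\beta\int_{-1}^1\omega\,(7-11c^2)\,dc+\frac{8\beta}9\le\beta\left(\frac{28}3\sqrt{\frac7{11}}+\frac89\right)<8.4\,\beta.$$

Here $8\beta/9$ bounds the dropped region, in which $\omega|Q|\le4(9|y|-7)$.

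In the second term, (18) shows that each pair $\pm c$ contributes at most $16\beta(1+c^2)\max G$. Its integral is therefore at most $\frac{64}3\beta\max G$. Altogether,

$$a_{gg}\le\frac{\beta^3\,[8.4+21.4\,E(\tau_0)]}{288\,Z}\,\frac{s^2}{\bar M^4}.\tag{20}$$

For $m_0=0$ and $s\ll M_0^2$, the bound (19) becomes exact. In the same limit the exact $a_{gg}$ is given by (20) with the bracket replaced by $\int\omega\,(14-4c^2)\,dc\ge17.6$. So (20) is then within a factor 1.7 of the true value.

All the following numbers come from substitution in these formulas, with $v=246$ GeV.

In the setting of Ref. [3], take $m=170$ GeV, $\tan\beta=1$ and only the terms of order $y_t^2$. For $M_{t\bar t}\le600$ GeV, Theorem 1 gives $-4.8\%<\mathcal A_{q\bar q}<3.7\%$ for every spectrum, including those with both a light stop and a light sbottom. If the squarks are heavier than the top quark, the range narrows to $-0.9\%<\mathcal A_{q\bar q}<1.8\%$. Both ranges are halved at large $\tan\beta$.

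For heavier squarks we keep all couplings and take $m=173$ GeV, $g=0.65$, $g'=0.36$, $\tan\beta\ge3$ and $y_b\le0.75$. Then $S_L,S_R\le2.32$. Table 1 lists the bounds from (14), (19) and (20), using the lower bound (11) on $Z$. With squarks above 1 TeV and $M_{t\bar t}\le1$ TeV, no choice of mixings, phases, or chargino and neutralino masses raises the SUSY EW asymmetry to 0.1%. In gluon fusion, which dominates at the LHC, it stays below 0.004% and falls as $M_0^{-4}$.

Two limitations remain. The constant in Theorem 1 is not claimed to be optimal. For gluon fusion above the squark pair threshold, or with squarks lighter than $2m_t$, Eq. (12) still applies but we have proved no bound. Within the range of Theorem 2, a deviation from the Standard Model that violates (14) cannot be explained by one-loop neutralino and chargino effects alone.

## References

1. C. Kao, G. A. Ladinsky and C.-P. Yuan, Int. J. Mod. Phys. A12 (1997) 1341.
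2. C. Kao, Phys. Lett. B348 (1995) 155.
3. C. S. Li, R. J. Oakes, J. M. Yang and C.-P. Yuan, Phys. Lett. B398 (1997) 298, hep-ph/9701350.
4. C. Kao and D. Wackeroth, Phys. Rev. D61 (2000) 055009, hep-ph/9902202.
5. S. Berge, W. Hollik, W. M. Mösle and D. Wackeroth, Phys. Rev. D76 (2007) 034016.
6. D. A. Ross and M. Wiebusch, arXiv:0707.4402.
7. N. Haba, K. Kaneta, S. Matsumoto, T. Nabeshima and S. Tsuno, arXiv:1109.5082.
8. A. Lessa, V. Rocca and V. Sanz, arXiv:2611.08459; see also A. Lessa and V. Sanz, arXiv:2312.00670.
9. H. E. Haber and G. L. Kane, Phys. Rep. 117 (1985) 75.
10. G. Mahlon and S. J. Parke, arXiv:1001.3422.
11. C. Degrande, J.-M. Gérard, C. Grojean, F. Maltoni and G. Servant, JHEP 03 (2011) 125.

**Table 1.** Upper bounds on the SUSY EW asymmetry for squark masses of at least $M_0$ and arbitrary neutralino and chargino masses. Entries are rounded upward.

| $M_0$ (GeV) | Maximum $M_{t\bar t}$ (GeV) | $\lvert\mathcal A_{q\bar q}\rvert$ | $\lvert\mathcal A_{gg}\rvert$ |
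|---|---|---|---|
| 500 | 500 | $6.1\times10^{-4}$ | $2.6\times10^{-5}$ |
| 500 | 1000 | $9.9\times10^{-3}$ | $2.1\times10^{-3}$ |
| 1000 | 500 | $1.3\times10^{-4}$ | $1.3\times10^{-6}$ |
| 1000 | 1000 | $8.4\times10^{-4}$ | $3.4\times10^{-5}$ |
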